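\documentclass[10pt]{iopart}
\usepackage{amssymb}
\usepackage{xspace}

\newcommand{\lisa}{\textsl{LISA}\xspace}
\newcommand{\lpf}{\textsl{LPF}\xspace}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\tra}{{\rm tr}}
\newtheorem{result}{Result}

\begin{document}

\title[Exact magnetic noise spectra at the test masses]{Exact magnetic noise
spectra at the test masses of \textsl{LISA Pathfinder} and \textsl{LISA}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Magnetic diagnostics for \lisa infer the field at the test masses by
interpolation between a few magnetometers. For dipole sources at known
positions, this can be exact only if there are at least as many channels as
source components. We show that the noise spectrum at the test masses can be
determined exactly with far fewer sensors, provided different sources are
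uncorrelated. The cross-spectra of $N$ tri-axial magnetometers suffice for
$3N(3N+1)/2$ dipoles with known axes, and for $\lfloor N(3N+1)/4\rfloor$
dipoles whose moments fluctuate arbitrarily. Both numbers hold for almost
every source layout, and neither can be raised. The four \textsl{LISA
Pathfinder} magnetometers can handle 60 fixed-axis sources when the sensor
noise and the interplanetary field are also unknown. They can handle 54 with
unknown positions and axes, if the source spectra are linearly independent.
The published spacecraft model has 46 dipoles. All results are analytical.
\end{abstract}

\section{Introduction}
\label{sec1}

The test masses (TMs) of \lisa must fall freely to within about
$3\times10^{-15}$\,m\,s$^{-2}$\,Hz$^{-1/2}$ at millihertz frequencies. The
requirement for \textsl{LISA Pathfinder} (\lpf) was ten times looser, and in
both missions a diagnostics subsystem has to establish how much of the noise
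comes from each disturbance~\cite{source}. For the magnetic disturbance, the
quantity needed is the spectrum of the linearised force
\begin{equation}
 \delta F_x=\int_{\rm TM}\left[\Big({\bf M}+\frac{\chi}{\mu_0}{\bf B}_0\Big)
 \cdot\nabla\,\delta B_x+\frac{\chi}{\mu_0}\,\delta{\bf B}\cdot\nabla B_{0x}
 \right]d^3x .
 \label{force}
\end{equation}
The magnetisation ${\bf M}$, the susceptibility $\chi$ and the static field
${\bf B}_0$ are the object of separate calibrations~\cite{param}, and we take
them as known. The fluctuation $\delta{\bf B}$ is not measured at the TMs.

Ca\~nizares {\it et al}~\cite{source} fitted a multipole series to the four
\lpf magnetometers, and found errors that reached a factor of five or more.
They also remarked that one sensor per dipole source would be enough for an
exact answer. Neural networks trained on a model with 46 dipoles later reduced
the errors to a few per cent~\cite{nn1,nn2}. Eight sensors close to a TM give
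simulated field errors of at most 2.4\% without any source model~\cite{mateos}.
There are further refinements of both approaches~\cite{dwme,msbcm}, and the
\lpf magnetic noise has been estimated from flight data~\cite{env,flight}. All
of these reconstruction methods are approximate.

The purpose of this paper is to remove the interpolation error from the noise
budget. We compute the TM spectrum directly from the cross-spectra of the
magnetometers, and we find how many sources an array can handle in this way.
The number of sensors needed for $K$ dipoles with arbitrary moments drops from
$K$ to about $(4K/3)^{1/2}$. Table~\ref{tab} collects the results. The thermal
and radiation diagnostics of~\cite{source} are not addressed.

The underlying idea is known. Array processing uses covariances to resolve
more uncorrelated sources than there are channels~\cite{ma,pal}, and
magnetoencephalography has methods which estimate source powers
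directly~\cite{hasson,owen}. The trisecant lemma was applied to blind source
separation in~\cite{domanov}; see also~\cite{wang}. General uniqueness theorems
of this kind require either generic source signatures or a rank condition that
must be verified for the model at hand. Dipole signatures are far from generic,
since they form a five-parameter family however large $N$ is. What we add is
the proof that they nevertheless reach the full parameter count, and that four
sensors locate a dipole uniquely. We treat in turn sources with fixed axes,
with free moments, and of unknown position.

\section{Magnetic diagnostics}
\label{sec2}

There are $N\geq2$ tri-axial magnetometers at distinct points $x_1,\dots,x_N$.
We absorb $\mu_0/4\pi$ into the moments. A dipole $m$ at $y$ then produces the
field $T_sm$ at $x_s$, where $d_s=x_s-y$, $r_s^2=d_s\cdot d_s$, and
\begin{equation}
 T_s=r_s^{-5}\left(3d_sd_s\tp-r_s^2I\right),\qquad
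 T_s^{-1}=r_s\left({\textstyle\frac32}d_sd_s\tp-r_s^2I\right).
 \label{T}
\end{equation}
Stack the $T_s$ into a $3N\times3$ matrix $G(y)$, and stack $N$ unit matrices
into $J$. The fluctuating part of the readout is
\begin{equation}
 Y(t)=\sum_{k=1}^KG_k\,m_k(t)+J\,b(t)+w(t),\qquad G_k=G(y_k).
 \label{readout}
\end{equation}
Here $b$ is the interplanetary field, which is uniform over the spacecraft, and
$w$ is sensor noise. The sources may lie anywhere away from the sensors and the
TMs, including inside the array.

All processes are stationary with continuous spectra. Our main assumption is
that \emph{the $K$ moments, the field $b$ and the noises of the $N$ sensors are
mutually uncorrelated}. The cross-spectral matrix of the readout is then
\begin{equation}
 C(\omega)=\sum_kG_k\Sigma_k(\omega)G_k\tp+JS_b(\omega)J\tp+S_w(\omega),
 \label{C}
\end{equation}
where $\Sigma_k$ is the $3\times3$ Hermitian spectral matrix of $m_k$.

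Let $F$ be any real linear functional of the field in the TMs. It can be a field
component, a gradient, or the force~\eref{force} with its full volume integral.
Then $F=\sum_k\phi_k\cdot m_k+\phi_0\cdot b$, with real vectors $\phi_k$ that
can be computed from the source positions, and
\begin{equation}
 S_F(\omega)=\sum_k\phi_k\tp\Sigma_k\phi_k+\phi_0\tp S_b\phi_0 .
 \label{SF}
\end{equation}

The real part of $C$ has $D=3N(3N+1)/2$ independent entries. The unknown part of
the background, meaning the last two terms in~\eref{C}, ranges over a linear
space ${\cal N}$ of real symmetric matrices. Its dimension $\nu$ depends on the
case:
\begin{itemize}
\item[(A)] $S_b$ and $S_w$ are known and have been subtracted, so $\nu=0$.
\item[(B)] Both are unknown and $S_w$ is diagonal, so $\nu=3N+6$.
\item[(C)] Both are unknown and the three channels of each sensor may be
 correlated, so $\nu=6N+6$.
\end{itemize}
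In cases B and C, every off-diagonal $3\times3$ block of the background equals
$S_b$. The background therefore determines $S_b$ and $S_w$ separately.

\begin{table}
\caption{Number of dipoles for which an exact determination is possible. The
rows marked $*$ cannot be improved. Here $D=3N(3N+1)/2$ and $P=N(N-1)/2$. The
hypotheses are given in Results~\ref{R1}--\ref{R3}.\label{tab}}
\centering
\begin{tabular}{lllrr}
\br
Sources & Quantity & Number & $N=4$ & $N=8$\\
\mr
Fixed axes & waveform$^*$ & $3N$ & 12 & 24\\
 & spectrum, A$^*$ & $D$ & 78 & 300\\
 & spectrum, B$^*$ & $D-3N-6$ & 60 & 270\\
 & spectrum, C$^*$ & $D-6N-6$ & 48 & 246\\
Free moments & waveform$^*$ & $N$ & 4 & 8\\
 & spectrum, A$^*$ & $\lfloor D/6\rfloor$ & 13 & 50\\
 & spectrum, B or C & $\lfloor 3(P-1)/2\rfloor$ & 7 & 40\\
Unknown positions & spectrum, A & $D-6$ & 72 & 294\\
and fixed axes & spectrum, B & $D-3N-12$ & 54 & 264\\
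\br
\end{tabular}
\end{table}

\subsection{Limits of interpolation}
\label{sec2.1}

We use repeatedly the fact that a matrix which depends analytically on the
source positions and axes has full rank almost everywhere if it has full rank
somewhere. Indeed, the parameter space is connected and the minors are
analytic. ``Almost every'' always refers to Lebesgue measure.

Consider first the waveform, with no background. A free moment placed close to
each sensor makes the map from moments to readings invertible. So do three
sources with independent fixed axes placed close to each sensor. Thus $N$ free
moments, or $3N$ fixed-axis amplitudes, can almost always be recovered.

The next argument shows that one more source is fatal. It applies to waveforms
and to spectra alike. Suppose that the data determine the parameters of $K$
sources and of the background, but that with $K+1$ sources there are more
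parameters than data. Let $x_0$ be the centre of a TM, and put the extra source
at a small distance $\varepsilon$ from it.

Take a non-zero variation of the parameters which leaves the data unchanged.
The variation of the old parameters is at most a constant times that of the new
source, uniformly as $\varepsilon\to0$. The new source is amplified at $x_0$ by
at least $\varepsilon^{-3}$ in the field, or $\varepsilon^{-6}$ in its
$3\times3$ spectral matrix. For small $\varepsilon$ the quantity at $x_0$ must
therefore change. Hence the linear map from the parameters to the data
\emph{together with} the quantity at $x_0$ is injective for this layout, and so
for almost every layout.

The map to the data alone has a kernel. Consequently there are variations which
are invisible to the sensors and visible at $x_0$. For spectra, small multiples
of such a variation preserve positivity whenever the unknown spectra are
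strictly positive. Any further sources can be left unchanged.

In particular, no algorithm, linear or not, can always recover the waveform at a
TM when there are more than $N$ free moments or more than $3N$ fixed-axis
sources in a generic layout.

\section{Sources with fixed axes}
\label{sec3}

A rigid circuit which carries a fluctuating current has a moment along a fixed
unit vector $n_k$. In that case $\Sigma_k=\sigma_k(\omega)\,n_kn_k\tp$, and the
source contributes $\sigma_kg_kg_k\tp$ to~\eref{C}, with $g_k=G_kn_k$.

\begin{result}
\label{R1}
Let the sensors be at any distinct points, and let the source positions and
axes be known. For almost every choice of these, $C(\omega)$ determines every
$\sigma_k(\omega)$, the background and $S_F(\omega)$, provided that
\begin{equation}
 K\leq D-\nu .
 \label{fixed}
\end{equation}
For larger $K$ and almost every layout, $C(\omega)$ does not determine the
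spectral matrix of the field at the centre of a TM.
\end{result}

We show below that \emph{the matrices $gg\tp$ of all dipoles span the whole
space of real symmetric $3N\times3N$ matrices}. Given this, we can choose
$D-\nu$ dipoles one after another so that their $g_kg_k\tp$ are independent
modulo ${\cal N}$. The same then holds for almost every choice. So
${\rm Re}\,C$ determines the $\sigma_k$, and the remainder of $C$ is the
background. The last assertion follows from section~\ref{sec2.1}.

\subsection{Complex source positions}
\label{sec3.1}

Write $\Sym$ and $\Alt$ for the complex symmetric and antisymmetric $3\times3$
matrices. A source at $y$ can contribute any element of the six-dimensional
space
\begin{equation}
 V(y)=\{G(y)\Sigma G(y)\tp:\ \Sigma\in\Sym\}.
\end{equation}
The $(s,t)$ block of such an element is $T_s\Sigma T_t$. Symmetric
$3N\times3N$ matrices split into diagonal blocks $E_{ss}$, of dimension 6, and
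off-diagonal blocks $E_{st}$, of dimension 9, one for each pair of sensors. We
will find limits of $V(y)$, as a subspace, which lie in a single block.

It is convenient to let $y$ be complex. Dot products stay bilinear, with no
conjugation. The matrix $G$ continues analytically along any path that avoids
the \emph{cones} $r_s^2=0$, and their complement is connected. A minor which
vanishes for all real positions thus vanishes for all complex ones, so ranks can
be tested there. The signs of the $r_s$ depend on the path, but none of the
arguments below depends on them. The useful property of the cones is that
$T_s^{-1}\to0$ on approaching the $s$-th one, by~\eref{T}.

\paragraph{One sensor.}
The $(u,v)$ block equals $(T_uT_s^{-1})(T_s\Sigma T_s)(T_s^{-1}T_v)$. Hence
\begin{equation}
 V(y)\to E_{ss}\qquad\mbox{as }y\to x_s .
 \label{one}
\end{equation}
We write $\bar V(y)$ for $V(y)$ with the diagonal blocks deleted. It still has
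dimension 6.

\paragraph{Two sensors.}
Put $x_s=c+\rho a$ and $x_t=c-\rho a$, with $|a|=1$. Choose a real unit vector
$e\perp a$, and set
\begin{equation}
 f=a\times e,\qquad p=a-ie,\qquad q=a+ie .
\end{equation}
The vectors $p$ and $q$ are null. Let $y=c+i\lambda\rho e$ with $\lambda\to1$.
Then $r_s^2=r_t^2=\eta=\rho^2(1-\lambda^2)\to0$, while $d_s\to\rho p$,
$d_t\to-\rho q$ and $d_s\cdot d_t\to-2\rho^2$. For any other sensor,
\[
 r_v^2\to|x_v-c|^2-\rho^2-2i\rho\,e\cdot(x_v-c),
\]
which is non-zero for all but finitely many $e$. We exclude those values.

Let $M=T_s\Sigma T_t$. Any other off-diagonal block, or its transpose, is
$(T_uT_s^{-1})M(T_t^{-1}T_v)$ with $u\neq t$ and $v\neq s$. Each outer factor is
the identity or tends to zero, and they are not both the identity. All these
blocks are therefore $o(|M|)$, uniformly in $\Sigma$. It remains to find the
limit of $T_s\,\Sym\,T_t$.

Put $A_s=\kappa d_sd_s\tp-\eta I$, and define $A_t$ similarly. These are
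proportional to $T_s,T_t$ for $\kappa=3$, and to their inverses for
$\kappa=3/2$. We have
\[
 A_sf=-\eta f,\qquad A_sd_s=(\kappa-1)\eta\,d_s,\qquad
 A_sd_t=\gamma d_s-\eta d_t,
\]
where $\gamma=\kappa\,d_s\cdot d_t$, and the same with $s$ and $t$ exchanged.
With the notation $v\wedge v'=vv'^{\mathsf{T}}-v'v\tp$, it follows that
\begin{eqnarray*}
 A_s(d_t\wedge d_s)A_t&=&\gamma^2\,d_sd_t\tp+O(\eta),\\
 A_s(d_t\wedge f)A_t&=&-\eta\gamma\,d_sf\tp+O(\eta^2),\\
 A_s(f\wedge d_s)A_t&=&-\eta\gamma\,fd_t\tp+O(\eta^2).
\end{eqnarray*}
For both values of $\kappa$, therefore,
\begin{equation}
 A_s\,\Alt\,A_t\to Z(p,q)={\rm span}\{pq\tp,\ pf\tp,\ fq\tp\}.
 \label{Z}
\end{equation}
Under the pairing $\tra(M\tp M')$, the space $T_s\,\Sym\,T_t$ is the annihilator
of $T_s^{-1}\Alt\,T_t^{-1}$. Its limit is thus given by
$p\tp Mq=p\tp Mf=f\tp Mq=0$. The plane orthogonal to $p$ is spanned by $p$ and
$f$, and likewise for $q$. So we obtain
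\begin{equation}
 \bar V(y)\to W(p,q)=\{M:\ Mq\in\mathbb{C}p,\ M\tp p\in\mathbb{C}q\}
 \subset E_{st}.
 \label{two}
\end{equation}

The spanning property now follows. A linear functional which vanishes on every
$gg\tp$ vanishes on $V(y)$ for real $y$, and hence for complex $y$. By~\eref{one}
it vanishes on the diagonal blocks, and then by~\eref{two} on each $W(p,q)$. This
space contains $pv\tp$ for every vector $v$, and the vectors $p$ span
$\mathbb{C}^3$ as $e$ varies. So the functional vanishes on every $E_{st}$, and
is zero. This completes the proof of Result~\ref{R1}.

\subsection{Noise estimation}
\label{sec3.2}

The result gives a linear algorithm. Solve for a real symmetric matrix $H$ the
equations
\begin{equation}
 g_k\tp Hg_k=(\phi_k\cdot n_k)^2,\qquad J\tp HJ=\phi_0\phi_0\tp,\qquad
 \tra(HS_w)=0,
 \label{H}
\end{equation}
the last for every admissible $S_w$. In case A only the first set is needed, and
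the known term $\phi_0\tp S_b\phi_0$ is added afterwards. The independence just
proved guarantees a solution, and~\eref{C} and~\eref{SF} give
\begin{equation}
 S_F(\omega)=\tra\,[HC(\omega)].
 \label{est}
\end{equation}
The matrix $H$ depends neither on frequency nor on the source spectra.

Let $\hat C$ be the average of $n_{\rm av}$ independent periodogram matrices,
formed from circular Gaussian Fourier amplitudes of covariance $C$. Then
$\tra(H\hat C)$ is unbiased, and the Gaussian fourth-moment formula gives
\begin{equation}
 {\rm Var}\ \tra(H\hat C)=\tra(HCHC)/n_{\rm av}.
 \label{var}
\end{equation}
The error thus tends to zero with averaging. By contrast, an interpolation rule
$F\simeq h\cdot Y$ amounts to the rank-one choice $H=hh\tp$. Its spectral bias
contains the sum $\sum_k\sigma_k[(h\cdot g_k)^2-(\phi_k\cdot n_k)^2]$, which no
averaging reduces.

The time series also benefits. Once the source spectra are known, so is the
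cross-spectrum $S_{FY}=\sum_k\phi_k\tp\Sigma_kG_k\tp+\phi_0\tp S_bJ\tp$. If the
full matrix $C$, background included, is invertible, we obtain the Wiener filter
$S_{FY}C^{-1}$ and its residual spectrum $S_F-S_{FY}C^{-1}S_{FY}^\dagger$. For
Gaussian processes this filter is the conditional mean. No multipole fit or
neural network that uses the same readings can then have a smaller mean square
error. The filter is determined by the flight spectra themselves, with no
training set.

\section{Sources with free moments}
\label{sec4}

The simulations in~\cite{source,nn2,mateos} take the source positions as given
and the orientations as unknown. We now assume nothing about the moments beyond
the absence of correlation between different sources. Each $\Sigma_k$ is then an
arbitrary non-negative Hermitian matrix. Let $P=N(N-1)/2$.

\begin{result}
\label{R2}
Suppose that no three sensors lie on a line and no four on a circle. In case A,
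for almost every set of known source positions, $C(\omega)$ determines every
$\Sigma_k(\omega)$, and hence $S_F(\omega)$, provided that
\begin{equation}
 K\leq\lfloor N(3N+1)/4\rfloor .
 \label{free}
\end{equation}
For larger $K$ and almost every layout, it does not determine the spectral
matrix of the field at the centre of a TM. In cases B and C, the condition
$K\leq\lfloor3(P-1)/2\rfloor$ is sufficient. For arbitrary distinct sensor
positions, $K\leq N+P$ is sufficient in case A, and $K\leq P-1$ in cases B
and~C.
\end{result}

This does not follow from Result~\ref{R1}, since six-dimensional spaces can
overlap long before they fill the space they span. For generic subspaces, a
related problem is treated in~\cite{ccg}. As is usual in such problems, we
proceed by degeneration.

Call a space of dimension $6k$ \emph{attainable} if it is a limit of direct sums
of $k$ spaces $\bar V(y)$. Limits of attainable spaces are attainable, and so
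are their direct sums. If one exists, then $k$ of the $\bar V(y)$ are
independent for some positions, and hence for almost all real positions.

By~\eref{two}, each off-diagonal block can hold one source, which uses six of
its nine dimensions. The key fact is that two adjacent blocks can hold three:
\begin{equation}
 E_{st}\oplus E_{su}\ \mbox{ is attainable for distinct }s,t,u.
 \label{three}
\end{equation}
We prove this in section~\ref{sec4.1}, and first draw the consequences.

List the pairs $(s,t)$ with $s<t$ in order of increasing $s$, letting $t$
increase when $s$ is odd and decrease when $s$ is even. Consecutive pairs in
this list share a sensor. Group them in twos and apply~\eref{three}, and
apply~\eref{two} to the last pair if $P$ is odd. This accommodates
$\lfloor3P/2\rfloor$ sources, independent modulo the diagonal blocks.
By~\eref{one} we can add $N$ more. The total is
\[
 N+\lfloor3P/2\rfloor=\lfloor N(3N+1)/4\rfloor=\lfloor D/6\rfloor .
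\]
So ${\rm Re}\,C$ determines the ${\rm Re}\,\Sigma_k$ under
condition~\eref{free}. One more source gives more than $D$ real parameters, and
section~\ref{sec2.1} supplies the converse.

In cases B and C we leave the diagonal blocks to the sensor noise, and reserve
the last pair of the list for $S_b$. The other $P-1$ pairs hold
$\lfloor3(P-1)/2\rfloor$ sources. In case C, counting parameters allows at most
$\lfloor3P/2\rfloor-1$. Our number equals this for odd $P$, and is one less for
even $P$. The statements for arbitrary sensor positions use only~\eref{one}
and~\eref{two}.

The imaginary parts of the $\Sigma_k$ are antisymmetric, and are easier. The
estimates which isolate a block hold unchanged for $\Sigma\in\Alt$. Each
diagonal block holds one source. By~\eref{Z} with $\kappa=3$, each off-diagonal
block holds two, because $e$ and $-e$ give the independent spaces $Z(p,q)$ and
$Z(q,p)$. So ${\rm Im}\,C$ can handle $N+2P$ sources in case A and $2(P-1)$
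otherwise, which is enough.

Section~\ref{sec3.2} carries over, with $G_k\tp HG_k=\phi_k\phi_k\tp$ as the
first condition in~\eref{H}.

\subsection{Technical details of the three-sensor limit}
\label{sec4.1}

We place one source in each of the two blocks by means of~\eref{two}. A third
source, near the intersection of three cones, will fill the six remaining
dimensions.

\paragraph{The intersection point.}
Let $c$, $\rho$ and $e_0$ be the centre, radius and unit normal of the circle
through $x_s,x_t,x_u$. The point $y_*=c+i\rho e_0$ lies on their three cones. It
lies on no other cone, since that would put a fourth sensor on the circle. The
vectors $\delta_i=x_i-y_*$, for $i=s,t,u$, are null and satisfy
\[
 \delta_i\cdot\delta_j=-{\textstyle\frac12}|x_i-x_j|^2\neq0\qquad(i\neq j).
\]
Their Gram determinant is non-zero, so they form a basis. The three functions
$\eta_i=r_i^2$ are therefore local coordinates near $y_*$.

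\paragraph{The limit on one cone.}
Let $y$ tend to a point other than $x_s$ which lies on cone $s$ and on no other
cone. Put $X=T_s\Sigma$. The blocks $(s,v)$ are $XT_v$. The off-diagonal blocks
without the index $s$ are $T_vT_s^{-1}XT_{v'}=o(|X|)$.

The space $T_s\,\Sym$ is the annihilator of $A\,\Alt$, where
$A=\frac32dd\tp-\eta_sI$ and $d=d_s$. Fix a vector $v_0$ with $v_0\cdot d\neq0$
in the limit, and let $f=d\times v_0$. Then
\begin{eqnarray*}
 A(v_0\wedge d)&=&{\textstyle\frac32}(v_0\cdot d)\,dd\tp+O(\eta_s),\\
 A(v_0\wedge f)&=&{\textstyle\frac32}(v_0\cdot d)\,df\tp+O(\eta_s),\\
 A(d\wedge f)&=&\eta_s\left({\textstyle\frac12}df\tp+fd\tp\right).
\end{eqnarray*}
So $A\,\Alt$ tends to the span of $dd\tp$, $df\tp$ and $fd\tp$, whose annihilator
is $W(d,d)$. For $y$ on cone $s$ alone, the space
\begin{equation}
 \bar V_0(y)=\{(XT_v)_{v\neq s}:\ X\in W(d_s,d_s)\}
 \subset\bigoplus_{v\neq s}E_{sv}
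\end{equation}
is therefore attainable.

\paragraph{Choice of parameters.}
Take $W_t=W(p_t,q_t)\subset E_{st}$ and $W_u=W(p_u,q_u)\subset E_{su}$
from~\eref{two}. As $e$ turns, both $p$ and $q$ span $\mathbb{C}^3$, so a
non-zero linear form vanishes on them for only finitely many $e$. We can thus
arrange that $p_t\cdot\delta_s$, $p_u\cdot\delta_s$, $p_t\cdot p_u$,
$q_t\cdot\delta_t$ and $q_u\cdot\delta_u$ are all non-zero. We can also arrange
that the first of the two numbers
\begin{eqnarray*}
 \gamma_t&=&\frac{q_t}{3\,q_t\cdot\delta_t}\cdot\left(
 \frac{\delta_s}{\delta_s\cdot\delta_t}-\frac{\delta_u}{\delta_u\cdot\delta_t}
 \right),\\
 \gamma_u&=&\frac{q_u}{3\,q_u\cdot\delta_u}\cdot\left(
 \frac{\delta_t}{\delta_t\cdot\delta_u}-\frac{\delta_s}{\delta_s\cdot\delta_u}
 \right)
\end{eqnarray*}
is non-zero. Choose $\mu\neq0$ with $\gamma_t+\mu\gamma_u\neq0$, and let
$y\to y_*$ along the curve
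\[
 (\eta_s,\eta_t,\eta_u)=(0,\eta,\mu\eta).
\]

\paragraph{The main estimate.}
We claim that, as $\eta\to0$,
\begin{equation}
 \min_{X\in W(d_s,d_s),\ |X|=1}
 \left[{\rm dist}(XT_t,W_t)+{\rm dist}(XT_u,W_u)\right]\to\infty .
 \label{claim}
\end{equation}
Suppose instead that both distances stay bounded along a sequence with $|X|=1$.
For $i=t,u$ this means
\begin{equation}
 XT_iq_i\in\mathbb{C}p_i+O(1),\qquad T_iX\tp p_i\in\mathbb{C}q_i+O(1).
 \label{bounded}
\end{equation}
Define
\[
 h_i=\frac{\eta_i\,q_i}{3\,q_i\cdot d_i},\qquad z_i=d_i-h_i,\qquad
 l_i=d_i-2h_i .
\]
By~\eref{T}, $T_iq_i=3(q_i\cdot d_i)r_i^{-5}z_i$, and $T_i^{-1}q_i$ is a
multiple of $l_i$. Moreover, for any bounded vector $v$,
\[
 T_i^{-1}v={\textstyle\frac32}r_i(d_i\cdot v)\,l_i+O(|\eta|^{3/2}).
\]
So~\eref{bounded} gives bounded scalars $\alpha_i,\beta_i$ such that
\begin{equation}
 Xz_i=\alpha_ip_i+O(|\eta|^{3/2}),\qquad
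 X\tp p_i=\beta_il_i+O(|\eta|^{3/2}).
 \label{flags}
\end{equation}
These relations also hold for $i=s$ if we put $h_s=0$ and $z_s=l_s=p_s=d_s$.
Evaluating $p_i\tp Xz_j$ in two ways, we find
\begin{equation}
 \alpha_j\,(p_i\cdot p_j)=\beta_i\,(l_i\cdot z_j)+O(|\eta|^{3/2}),
 \qquad i\neq j .
 \label{six}
\end{equation}

Pass to a subsequence along which $X$ and the scalars converge. The $z_j$ tend
to a basis and $|X|=1$, so some $\alpha_j$ has a non-zero limit. All the dot
products in~\eref{six} have non-zero limits. It follows that all the $\alpha_i$
and $\beta_i$ do too.

Order the indices cyclically as $s,t,u$. Multiply together the three
equations~\eref{six} with $j=i+1$, and separately the three with $j=i-1$. The
two left-hand sides are identical, so
\begin{equation}
 \prod_i\frac{l_i\cdot z_{i+1}}{l_i\cdot z_{i-1}}=1+O(|\eta|^{3/2}).
 \label{ratio}
\end{equation}
This product is the triple ratio of three flags, a known projective
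invariant~\cite{fock}. We can also expand it directly. Since $l_i=z_i-h_i$ and
the dot product is symmetric, it equals
\begin{eqnarray*}
 1+\sum_ih_i\cdot\left(\frac{z_{i-1}}{z_i\cdot z_{i-1}}
 -\frac{z_{i+1}}{z_i\cdot z_{i+1}}\right)+O(\eta^2)\\
 \qquad=1+(\gamma_t+\mu\gamma_u)\,\eta+O(\eta^2).
\end{eqnarray*}
This contradicts~\eref{ratio}, and proves~\eref{claim}.

By~\eref{claim}, the sum $W_t\oplus W_u\oplus\bar V_0(y)$ is direct for small
$\eta$. It has dimension 18 and projects isomorphically onto
$E_{st}\oplus E_{su}$. Its other components, $XT_v$ with $v\neq s,t,u$, are
$O(|X|)$. By~\eref{claim} again, they are negligible compared with that
projection. The sum therefore tends to $E_{st}\oplus E_{su}$. This
proves~\eref{three}, and with it Result~\ref{R2}.

\subsection{Prospects for \textsl{LISA}}
\label{sec4.2}

Take 46 dipoles with free moments, as in~\cite{nn2}. Exact interpolation needs
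46 magnetometers. The exact spectrum needs eight when the background is known,
and nine in case C.

The geometrical hypothesis of Result~\ref{R2} deserves attention in a design,
because symmetric arrays often have four sensors on a circle. For any eight
distinct sensors the guarantee in case A is 36 sources, against 50 in general
position. The \lpf positions tabulated in~\cite{nn2} form a parallelogram with
half-diagonals of 376.5\,mm and 377.1\,mm. They meet the hypothesis, but only
narrowly.

\section{Sources of unknown position}
\label{sec5}

So far each frequency has been treated separately. For fixed-axis sources,
comparing frequencies removes the need for a map of the spacecraft.

\begin{result}
\label{R3}
Suppose that the array contains four sensors of which no three lie on a line,
and that
\begin{equation}
 K\leq D-\nu-6 .
 \label{blind}
\end{equation}
The following holds for almost every choice of positions and axes. If
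$\sigma_1,\dots,\sigma_K$ are linearly independent functions on the observed
band, then $C(\omega)$ determines the positions, axes and spectra of all the
sources, and hence $S_F$. That is, every model with at most $K$ fixed-axis
dipoles and the same type of background which reproduces $C(\omega)$ on the band
coincides with the true one, up to the order of the sources and the signs of
their axes.
\end{result}

By Result~\ref{R1}, knowing all the positions and axes would gain only six more
sources. For \lpf, in case B, the bound is 54.

The proof follows the scheme of~\cite{ma,domanov}. It uses the generalised
trisecant lemma~\cite[Proposition 2.6]{cc}, which we now state. Let ${\cal X}$
be an irreducible variety of dimension $j$ in complex projective space
$\mathbb{P}^r$, not contained in a hyperplane. If $K\leq r-j$, then the linear
span of $K$ general points of ${\cal X}$ meets ${\cal X}$ only in those points.
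``General'' means outside a proper algebraic subset of ${\cal X}^K$.

Let $\pi$ denote reduction modulo ${\cal N}$. Take for ${\cal X}$ the Zariski
closure in $\mathbb{P}^{D-\nu-1}$ of the points $\pi(gg\tp)$ of all real dipoles.
It is irreducible, because the parametrisation is analytic on a connected
manifold. Its dimension is at most 5, because the parametrisation is algebraic
in five variables. By section~\ref{sec3.1}, it lies in no hyperplane. So the
lemma applies under~\eref{blind}. The exceptional set pulls back to the zero set
of a non-zero analytic function, which has measure zero.

Since the spectra are independent, the matrices $\pi\,{\rm Re}\,C(\omega)$ span
the $K$-dimensional space ${\cal L}$ generated by the $\pi(g_kg_k\tp)$. A
competing model must therefore have exactly $K$ dipoles, whose matrices form a
basis of ${\cal L}$. By the lemma, each of its signatures $g'$ satisfies
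\[
 g'g'^{\mathsf{T}}-c\,g_kg_k\tp\in{\cal N}
\]
for some $k$ and some $c\neq0$.

Write $B_s$ and $B'_s$ for the parts of $g_k$ and $g'$ at sensor $s$. All
off-diagonal blocks of an element of ${\cal N}$ are equal. Subtracting two of
them gives
\begin{equation}
 (B'_s-B'_t)\,B_v'^{\mathsf{T}}=c\,(B_s-B_t)\,B_v\tp
 \qquad(s,t,v\mbox{ distinct}).
\end{equation}
We always have $B_v\neq0$, and $B_s\neq B_t$ for almost every dipole. Thus
$B'_v$ is parallel to $B_v$ at every sensor. The next subsection shows that the
two dipoles then have the same position and axis. Their spectra agree by
Result~\ref{R1}, and Result~\ref{R3} follows.

In particular, $K$ is the dimension of ${\cal L}$, and the sources are exactly
the dipoles with $\pi(gg\tp)\in{\cal L}$. They can be sought one at a time, in
five variables.

\subsection{Locating a single dipole}
\label{sec5.1}

We prove that \emph{the field directions at $x_1,\dots,x_4$, no three of which
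are collinear, determine almost every dipole up to the size and sign of its
moment}. Positions are real here, and lines are taken in projective space.

For a dipole at $y$ with unit axis vector $n$, put $a_s=d_s\cdot n$. The field at
$x_s$ points along $3a_sd_s-r_s^2n$. The line $L_s$ through $x_s$ in this
direction meets the dipole's axis $\ell$ at the point
\begin{equation}
 y+(r_s^2/3a_s)\,n ,
 \label{meet}
\end{equation}
which is at infinity if $a_s=0$. So the axis of any competing dipole is a common
transversal of $L_1,\dots,L_4$.

Let $\ell'$ be a transversal which misses $x_s$ and meets $L_s$ at a finite
point. Use length along $\ell'$ as a coordinate. Let $\zeta_s$ be the coordinate
of that point, $\xi_s$ the coordinate of the foot of the perpendicular from
$x_s$, and $\varrho_s>0$ the length of the perpendicular. By~\eref{meet}, a
dipole with axis $\ell'$ at coordinate $\tau$ gives the right direction at $x_s$
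only if
\begin{equation}
 R_s(\tau)\equiv3(\zeta_s-\tau)(\xi_s-\tau)-(\xi_s-\tau)^2-\varrho_s^2=0 .
 \label{quad}
\end{equation}
This quadratic has leading coefficient 2 and is negative at $\xi_s$. It
therefore has two real roots.

\paragraph{The true axis.}
For $\ell'=\ell$, with the origin at $y$, the roots are $0$ and
$(a_s+r_s^2/a_s)/2$. The second roots for $s=1$ and $s=2$ are not identically
equal, since the first of them diverges where $a_1=0\neq a_2$. For almost every
dipole, then, there is no competitor on $\ell$.

\paragraph{Other axes.}
In Pl\"ucker coordinates, the transversals satisfy four linear equations and the
quadratic Klein relation. Suppose that the linear equations are independent,
and that the resulting pencil meets the Klein quadric in two distinct points.
One is $\ell$, so the other, $\ell'$, depends rationally on the dipole. With a
rational parametrisation of $\ell'$, so does the resultant of $R_1$ and $R_2$.
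It is enough to find one parameter value at which these constructions are
regular and the resultant is non-zero. The same then holds almost everywhere,
and there is no competitor on $\ell'$.

Write $y=x_1-\varepsilon v$, and take $3(v\cdot n)v-(v\cdot v)n$ as the direction
of $L_1$. All four lines now depend polynomially on $(\varepsilon,v,n)$, so we
may test at $\varepsilon=0$. There $y=x_1$, and by varying $v$ we can make $L_1$
any line through $x_1$.

At $y=x_1$ the vectors $d_2,d_3,d_4$ are pairwise non-parallel, and the vectors
$d_s/r_s^2$ are distinct. For generic $n$, the lines $L_2,L_3,L_4$ therefore lie
in different planes through $\ell$, and by~\eref{meet} they meet $\ell$ at
different points. So they are pairwise skew, and lie on a smooth quadric $Q$.
Their common transversals form the other ruling of $Q$, which contains $\ell$.

Choose another line $\ell'$ of that ruling, meeting $L_2$ at a finite point other
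than $x_2$. It is skew to $\ell$, so it misses $x_1$. Let $L_1$ join $x_1$ to a
finite point $z$ of $\ell'$.

For all but one $z$, the line $L_1$ is not contained in $Q$, and so meets it
only at $x_1$ and $z$. The transversals of the four lines are then exactly $\ell$
and $\ell'$. The four linear equations are independent, since every line whose
Pl\"ucker vector is a combination of those of $L_2,L_3,L_4$ lies in $Q$. The
pencil is spanned by the skew lines $\ell$ and $\ell'$, so it meets the Klein
quadric in two distinct points.

Finally, the two roots of $R_2$ do not depend on $z$. For a fixed $\tau$,
\eref{quad} with $s=1$ holds for at most one $\zeta_1$, that is, for at most one
$z$. If we avoid two more points $z$, the resultant is non-zero. This completes
the proof.

\section{Conclusion}
\label{sec6}

Four magnetometers cannot reconstruct the waveform of several dozen dipoles at
the TMs, whatever algorithm is used. Their cross-spectra can nevertheless fix the
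magnetic noise spectrum exactly. For the \lpf array this holds for up to 60
uncorrelated fixed-axis sources with unknown sensor noise and interplanetary
field. It holds for up to 54 if their positions and axes are unknown as well,
provided their spectra are linearly independent. For arbitrary moments and a
known background, the exact capacity of $N$ sensors in general position is
$\lfloor N(3N+1)/4\rfloor$, compared with $N$ for interpolation.

These conclusions rest on a source model, which the multipole method
of~\cite{mateos} does not need. The sources must be point dipoles, whereas the
\lpf solar panel is better described as a quadrupole~\cite{nn2}. They must also
be uncorrelated, and units which share a power line may not be. If fixed-axis
sources $j$ and $k$ have cross-spectrum $\sigma_{jk}$, then~\eref{est} acquires
the bias
\[
 \sum_{j\neq k}{\rm Re}\,\sigma_{jk}
 \left[g_j\tp Hg_k-(\phi_j\cdot n_j)(\phi_k\cdot n_k)\right].
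\]

We have not evaluated the conditioning for any spacecraft, and no simulations or
flight data have been used. The variance~\eref{var} may be large near the
capacity limits, and Result~\ref{R3} is a statement about uniqueness for exact
spectra. For a given layout of known sources, solving~\eref{H} tests whether the
method applies, and~\eref{var} then gives the amount of averaging it needs.

\end{document}
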